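\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Matrix factorizations and Reidemeister moves:\\ a short proof of invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\lra{\longrightarrow}
\def\Hom{\mathrm{Hom}}
\def\hmf{\mathrm{hmf}}
\newcommand{\bracket}[1]{\langle #1 \rangle}

\begin{document}
\maketitle
\baselineskip 14pt

\begin{abstract}
Khovanov and Rozansky categorified the $sl(n)$ link polynomial by a complex
of matrix factorizations whose homotopy type is an invariant of tangles. We
give a short proof of their theorem that avoids the calculus of planar
graphs. The complex of a crossing resolves two different complexes of
bimodules, one attached to a quadratic polynomial and the other to a
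polynomial of degree $n.$ The type I move and both type II moves then become
elementary statements about a single polynomial of arbitrary degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $n\ge 1.$ The $sl(n)$ specialization $P_n$ of the HOMFLY
polynomial equals $[n]=(q^n-q^{-n})/(q-q^{-1})$ on the unknot and obeys
\begin{equation}\label{skein}
 q^nP_n(L_+)-q^{-n}P_n(L_-)=(q-q^{-1})P_n(L_0),
\end{equation}
where the three links differ in one place by a positive crossing, a negative
crossing, and the oriented smoothing. Khovanov and Rozansky attach to a
diagram $D$ of an oriented tangle a complex $C(D)$ of graded matrix
factorizations. Their main theorem [KR1, Theorem~2] says that, up to
homotopy, $C(D)$ depends only on the tangle. For a link, the cohomology of
$C(D)$ is a bigraded vector space with Euler characteristic $P_n.$

There are four kinds of Reidemeister moves to check: I, IIa (parallel
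strands), IIb (antiparallel strands), and III. We know of the following
approaches.

\begin{itemize}
\item The proof in [KR1] lifts the graph relations of [MOY] to four direct
sum decompositions and follows the differential through them. It involves
graded dimensions of Ext groups, the Krull--Schmidt property, and a long
analysis of matrix entries.
\item Row operations and exclusion of variables shorten these computations
[KR2], [Ra]. The colored and equivariant theories [Wu], [Y], [Kr] follow the
same plan. The foam constructions [MSV], [QR], [RW] obtain the decompositions
from local relations between foams.
\item Webster [We] and Becker [Be] showed that, for a diagram without oriented
cycles, factorizations can be traded for Soergel bimodules. Moves IIa and III
then follow from Rouquier's results [Ro]. This is the shortest route known to
us, but it does not reach moves I and IIb, whose diagrams contain oriented
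cycles. These two moves still rest on the digon and square decompositions.
\end{itemize}

Our aim is to prove the whole theorem with modules, and to make moves I and
IIb no harder than IIa. Suppose the strands of a crossing run from $y$ to $x$
and from $y'$ to $x'.$ On the hyperplane $x+x'=y+y'$ the potential is a
product of three factors,
$$ x^{n+1}+x'^{\,n+1}-y^{n+1}-y'^{\,n+1}=abc,\qquad a=x-y',\quad b=x-y. $$
The two resolutions of the crossing are the rank one factorizations
$bc\cdot a$ and $c\cdot ab.$ A rank one factorization has two cokernels.
Taking the usual ones, we divide by $a$ and $ab$ and get Rouquier's complex.
Taking the others, we divide by $bc$ and $c.$ The point is that the two
answers have the same shape:
$$ ab=g(x)-g(y),\qquad bc=f(x)-f(y). $$
Here $g$ is a quadratic polynomial with parameter $x+x',$ and $f$ is a
polynomial of degree $n$ with parameter $x-y'.$ Two crossings joined by
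parallel strands share the first parameter, and two crossings joined by
antiparallel strands share the second. So moves IIa and IIb are two cases of
one statement (Proposition~\ref{inverse}), valid for any polynomial. Move I
says that a short exact sequence of free modules splits.

Several ingredients are not new, although we prove them here.
Section~\ref{sec-res} is an elementary form of the passage from modules to
factorizations, which goes back to Eisenbud [E] and was applied to links in
[We], [Be]. Lemma~\ref{exclude} is a version of the exclusion of a variable
from [KR1]. The rank one form of a crossing appears in [KR2], [Ra], and
exclusion by a monic polynomial is a familiar device in [Ra], [Wu], [Y]. The
relation between a crossing and a virtual crossing, $b=0,$ is exploited in
[Ro], [KR3], [AR]. The idea of reducing a product of two complexes to one
term, and only then identifying that term, is Rickard's, as recalled in [Ro].
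For move III we reach Rouquier's symmetric complex by a computation close to
the one in [KR2]. What we believe to be new is the second bimodule model of a
crossing and the resulting uniform treatment of moves I, IIa and IIb.

Three comments on the scope of the paper:
\begin{itemize}
\item We prove the theorem for all $n$ and all oriented tangles, with all
gradings, and recover the Euler characteristic and parity statements of
[KR1] for links.
\item Only definitions are taken from [KR1]. The outside results we use are
Reidemeister's theorem and Polyak's list of generating moves [Po].
\item Functoriality under cobordisms is a separate result of [KR1], which we
do not discuss.
\end{itemize}

Section~\ref{sec-res} compares factorizations with modules.
Section~\ref{sec-poly} treats the two complexes attached to a polynomial. In
Section~\ref{sec-tangle} we recall $C(D),$ derive the two models of a
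crossing, and state Theorem~\ref{main}. Its proof is in
Section~\ref{sec-moves}. Section~\ref{sec-links} deals with links.


\section{Koszul factorizations and modules}\label{sec-res}

{\bf Conventions.} Let $R$ be a commutative graded ring and $w\in R$ an
element of degree $2n+2.$ A \emph{duplex} with potential $w$ is a graded
$R$-module $M=M^0\oplus M^1$ with an odd $R$-linear map $d$ of degree $n+1$
such that $d^2=w.$ It is a \emph{factorization} if $M^0$ and $M^1$ are free,
possibly of infinite rank. A module killed by $w$ is a duplex with $M^1=0.$
Morphisms are even, have degree $0,$ and commute with $d.$ We write $[M,N]$
for the group of their homotopy classes. Potentials add under tensor product.

A \emph{complex} of duplexes means a bounded complex in the homotopy category
of duplexes, and $\simeq$ denotes homotopy equivalence of such complexes. The
shift $\{k\}$ raises the internal degree by $k,$ the shift $\bracket{1}$
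reverses parity, and $[1]$ lowers the cohomological degree by one.

For $u,v\in R$ with $\deg u+\deg v=2n+2,$ let $\{u,v\}$ be the factorization
$$ R\stackrel{u}{\lra}R\{\deg v-n-1\}\stackrel{v}{\lra}R, $$
where the outer terms are even. Exchanging the even and odd parts gives
\begin{equation}\label{flip}
 \{u,v\}\bracket{1}\cong\{v,u\}\{\deg v-n-1\}.
\end{equation}
The product $\{u_1,v_1\}\otimes\dots\otimes\{u_k,v_k\}$ is a \emph{Koszul
factorization} with \emph{relations} $v_1,\dots,v_k.$ It has a natural
\emph{projection} to the module $R/(v_1,\dots,v_k),$ which is the quotient
map on the product of the even parts and zero on the other summands.

\vspace{0.1in}

{\bf Weak equivalences.} Call a morphism of duplexes $K\to M$ a \emph{weak
equivalence} if $[T,K]\to[T,M]$ is bijective for every factorization $T.$
This property survives restriction of scalars along any homomorphism
$R'\to R$ that preserves the potential, because
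$[T,M]_{R'}=[R\otimes_{R'}T,M]_R.$

\begin{lemma}\label{exclude} If $v$ acts injectively on a duplex $M,$ then
the projection $\{u,v\}\otimes M\to M/vM$ is a weak equivalence.
\end{lemma}

\emph{Proof:} Write the source as $M\oplus\theta M,$ with
$$ d(m)=d_Mm+\theta um,\qquad d(\theta m)=vm-\theta d_Mm. $$
The projection is onto, and its kernel is $vM\oplus\theta M.$ The map
$h(vm)=\theta m,$ $h(\theta m)=0$ satisfies $dh+hd=1$ on the kernel. For a
factorization $T,$ the functor $\Hom_R(T,-)$ is exact and takes the kernel to
an acyclic 2-periodic complex. The long exact sequence gives the claim.
$\square$

\vspace{0.1in}

We call $v_1,\dots,v_k$ \emph{regular} if each $v_i$ acts injectively on
$R/(v_1,\dots,v_{i-1}).$ The last quotient is allowed to be zero. Induction
on $k$ yields

\begin{corollary}\label{koszul} The projection of a Koszul factorization with
regular relations is a weak equivalence.
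\end{corollary}

Let $\pi:K\to M$ and $\pi':K'\to M'$ be weak equivalences, where $K,K'$ are
factorizations. Each $\phi\in[M,M']$ has a unique \emph{lift}
$\widetilde\phi\in[K,K']$ with $\pi'\widetilde\phi=\phi\pi.$ By uniqueness,
lifting respects sums, compositions and identities.

\begin{definition} A complex of factorizations \emph{resolves} a complex of
duplexes $X$ if it is homotopy equivalent to a complex of factorizations that
has a chain map to $X$ all of whose components are weak equivalences.
\end{definition}

\begin{prop}\label{lift} If $C$ resolves $X,$ $C'$ resolves $X',$ and
$X\simeq X',$ then $C\simeq C'.$
\end{prop}

\emph{Proof:} We may assume that $C$ and $C'$ themselves carry the chain maps
of the definition. Their differentials are then the lifts of those of $X$ and
$X'.$ Lift the two chain maps and the two homotopies that express
$X\simeq X'.$ The lifts satisfy the same identities. $\square$


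\section{Two complexes attached to a polynomial}\label{sec-poly}

Let $S$ be a graded polynomial ring over $\Q,$ and give $x,y,z,t$ degree $2.$
Take $F\in S[z],$ homogeneous of degree $2m\ge 2,$ whose leading term is a
nonzero rational multiple of $z^m.$ Put
$$ F[x,y]=\frac{F(x)-F(y)}{x-y}, $$
and consider three quotients of $S[x,y]$:
$$ M=\frac{S[x,y]}{(F(x)-F(y))},\qquad N=\frac{S[x,y]}{(F[x,y])},\qquad
   \Delta=\frac{S[x,y]}{(x-y)}. $$
They fit into exact sequences
\begin{gather}
 0\lra\Delta\{2m-2\}\xrightarrow{F[x,y]}M\stackrel{1}{\lra}N\lra 0,
 \label{seq1}\\
 0\lra N\{2\}\xrightarrow{x-y}M\stackrel{1}{\lra}\Delta\lra 0.\label{seq2}
\end{gather}
Define two complexes of $S[x,y]$-modules:
\begin{eqnarray*}
 Q_F & = & \big(M\stackrel{1}{\lra}N\big)\{2-2m\}
   \qquad\mbox{in cohomological degrees $0,1,$}\\
 I_F & = & \big(N\{2\}\xrightarrow{x-y}M\big)
   \qquad\mbox{in cohomological degrees $-1,0.$}
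\end{eqnarray*}
Each has cohomology $\Delta,$ in cohomological degree $0$ and with no internal
shift. Up to the sign of a differential, both are symmetric in $x$ and $y.$
We write $M(x,y),$ $Q_F(x,y),$ etc., to display the variables.

The modules $M,N,\Delta$ are free over $S[x]$ and over $S[y],$ of ranks
$m,$ $m-1,$ $1.$ Therefore we have

\begin{lemma}\label{split} The sequences (\ref{seq1}) and (\ref{seq2}) split
over $S[x]$ and over $S[y].$ Over either ring, $Q_F\simeq\Delta\simeq I_F.$
\end{lemma}

\begin{prop}\label{inverse} As complexes of graded $S[x,y]$-modules,
$$ Q_F(x,t)\otimes_{S[t]}I_F(t,y)\ \simeq\ \Delta(x,y)\ \simeq\
   I_F(x,t)\otimes_{S[t]}Q_F(t,y). $$
\end{prop}

\emph{Proof:} By symmetry it is enough to treat the left side. With shifts
omitted, it is
\begin{equation}\label{square}
 M\otimes N\lra (M\otimes M)\oplus(N\otimes N)\lra N\otimes M .
\end{equation}
If $X$ is an $S[t,y]$-module on which $F(t)=F(y),$ then, naturally in $X,$
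$$ M(x,t)\otimes_{S[t]}X=X[x]/(F(x)-F(y))=M(x,y)\otimes_{S[y]}X. $$
As an $S[x,y]$-module, the right side is a functor of the $S[y]$-module $X.$
The map $N\to M$ has a left inverse over $S[y],$ so $M\otimes N\to M\otimes M$
has a left inverse over $S[x,y].$ The same argument on the other side, using a
right inverse of $M\to N$ over $S[x],$ shows that $M\otimes M\to N\otimes M$
has a right inverse over $S[x,y].$

Thus the first differential in (\ref{square}) is split injective and the
second is split surjective. Such a complex is homotopy equivalent to its
middle cohomology. To find it, tensor the quasi-isomorphism
$\Delta(x,t)\to Q_F(x,t)$ with $I_F(t,y),$ whose terms are free over $S[t].$
We see that (\ref{square}) is quasi-isomorphic to $I_F(x,y),$ which has
cohomology $\Delta(x,y).$ $\square$


\section{Tangle diagrams and their complexes}\label{sec-tangle}

{\bf Arcs and crossings.} We recall the construction of [KR1, Sections~6, 7].
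All variables have degree $2.$ An arc oriented from $y$ to $x$ is given the
factorization
$$ L^x_y=\Big\{\frac{x^{n+1}-y^{n+1}}{x-y},\ x-y\Big\}. $$
Consider a crossing whose strands run from $y$ to $x$ and from $y'$ to $x'.$
Let $R=\Q[x,x',y,y']$ and
$$ w=x^{n+1}+x'^{\,n+1}-y^{n+1}-y'^{\,n+1},\qquad \ell=x+x'-y-y'. $$
Write $w=u_1\ell+u_2(xx'-yy').$ The oriented smoothing and the wide edge have
the factorizations
$$ C_0=L^x_{y'}\otimes L^{x'}_y,\qquad
   C_1=\{u_1,\ell\}\otimes\{u_2,xx'-yy'\}. $$
In [KR1] these are $C(\Gamma^0)$ and $C(\Gamma^1)\{1\},$ and our $x,x',y,y'$
are $x_1,x_2,x_3,x_4.$ Put
$$ \overline R=R/(\ell),\qquad a=x-y',\qquad b=x-y. $$
In $\overline R$ we have $xx'-yy'=-ab.$ By Corollary~\ref{koszul}, the
projections
$$ C_0\lra\overline R/(a),\qquad C_1\lra\overline R/(ab) $$
are weak equivalences. Let $\chi_0:C_0\to C_1\{-2\}$ be the lift of
multiplication by $b,$ and let $\chi_1:C_1\to C_0$ be the lift of the quotient
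map. These are the maps $\chi_0,\chi_1$ of [KR1]. Indeed, lifts are unique,
and the matrices $U_0,V_0$ that define the two maps there have first rows
$(b,0)$ and $(1,0)$ modulo $\ell.$

Positive and negative crossings are given the complexes
\begin{eqnarray*}
 C_+ & = & \big(C_0\stackrel{\chi_0}{\lra}C_1\{-2\}\big)\{1-n\}\bracket{1},\\
 C_- & = & \big(C_1\stackrel{\chi_1}{\lra}C_0\big)\{n-1\}\bracket{1},
\end{eqnarray*}
with $C_0$ in cohomological degree $0.$ Exchanging the names of the two
strands changes $a,b\in\overline R$ only by signs. So, by
Proposition~\ref{lift}, it does not matter which strand is the primed one.

\vspace{0.05in}

\emph{Remark:} The displayed formulas for a crossing in [KR1, Section~7] omit
the shift $\bracket{1}.$ It surfaces in the treatment of move I in [KR1,
Section~8], and the parity statement of that paper requires it. If it is left
out, our proof shows that moves II and III preserve $C(D),$ while move I
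shifts it by $\bracket{1}.$

\vspace{0.1in}

{\bf Diagrams.} Place at least one mark on each edge and each circle of a
tangle diagram $D.$ Boundary points count as marks, and each mark carries a
variable. The complex $C(D)$ is the tensor product, over the ring of all these
variables, of $C_\pm$ for the crossings and $L^x_y$ for the arcs between
consecutive marks. It is viewed over the ring $R'$ of boundary variables. Its
potential is $w=\sum\pm x_i^{n+1},$ summed over the boundary points.

The \emph{cohomology} of a factorization $M$ over $R'$ is that of
$M\otimes_{R'}\Q.$ Factorizations with finite-dimensional cohomology form a
full subcategory $\hmf_w$ of the homotopy category. Let $K_w$ be the homotopy
category of bounded complexes over $\hmf_w.$

\begin{prop}\label{marks} $C(D)$ is an object of $K_w.$ Its isomorphism class
does not depend on the internal marks.
\end{prop}

\emph{Proof:} An internal mark $x$ is an end of some factor $L,$ $C_0$ or
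$C_1.$ Differentiate the equation $d^2=w$ of that factor with respect to the
variable at this end. The result shows that multiplication by $(n+1)x^n$ is
null-homotopic. So the cohomology of each term of $C(D)$ is a finitely
generated module over the ring of internal variables, killed by the $n$-th
power of each of them. Hence it is finite-dimensional.

Next, let an arc join an internal mark $y$ to a different mark $x.$ By
Lemma~\ref{exclude}, $C(D)$ resolves the complex obtained by deleting the
factor of this arc and setting $y=x.$ This is the complex of the diagram with
the mark $y$ erased, so Proposition~\ref{lift} applies. $\square$

\vspace{0.1in}

By (\ref{flip}) and Corollary~\ref{koszul}, a circle with one mark resolves
$A\bracket{1},$ where $A=\Q[x]/(x^n)\{1-n\}.$ This is the value that [KR1]
assigns to a circle with no marks.

\vspace{0.1in}

{\bf Two models of a crossing.} With $e=x+x'$ we have two presentations
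$$ \overline R=\Q[e][x,y]=\Q[a][x,y]. $$
In the first, $x'=e-x$ and $y'=e-y.$ In the second, $x'=y-a$ and $y'=x-a.$
Define
$$ g(z)=z^2-ez\in\Q[e][z],\qquad
   f(z)=\frac{z^{n+1}-(z-a)^{n+1}}{a}\in\Q[a][z]. $$
The leading term of $f$ is $(n+1)z^n.$ Let $c=f[x,y]\in R.$ Substitution gives
the following identities in $\overline R$:
\begin{equation}\label{abc}
 a=g[x,y],\qquad ab=g(x)-g(y),\qquad bc=f(x)-f(y),\qquad w=abc.
\end{equation}

\begin{prop}\label{models} For either row of the table, $C_\pm$ is homotopy
equivalent to a two-term complex of shifted Koszul factorizations, with the
relations shown, whose projection is the complex of $\overline R$-modules
shown.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 model & relations & $C_+$ & $C_-$\\ \hline
 $g$ & $(\ell,a),\ (\ell,ab)$ & $I_g[-1]\{-n-1\}\bracket{1}$
     & $Q_g[1]\{n+1\}\bracket{1}$\\ \hline
 $f$ & $(\ell,c),\ (\ell,bc)$ & $Q_f$ & $I_f$\\ \hline
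\end{tabular}
\end{center}
\end{prop}

\emph{Proof:} By (\ref{abc}) we can write $w=u\ell+abc$ in $R.$ Let
$\Lambda=\{u,\ell\}.$ A pair $(r,s)$ will denote the map of rank one
factorizations that multiplies the even part by $r$ and the odd part by $s.$
Then
\begin{eqnarray*}
 C_+ & \simeq & \Lambda\otimes\big(\{bc,a\}\xrightarrow{(b,1)}
   \{c,ab\}\{-2\}\big)\{1-n\}\bracket{1},\\
 C_- & \simeq & \Lambda\otimes\big(\{c,ab\}\xrightarrow{(1,b)}
   \{bc,a\}\big)\{n-1\}\bracket{1}.
\end{eqnarray*}
This follows from Proposition~\ref{lift}, since in each line both sides
resolve the same complex with terms $\overline R/(a)$ and $\overline R/(ab).$
By (\ref{abc}), that complex is the one in the first row of the table.

Now absorb the shift $\bracket{1}.$ By (\ref{flip}),
$$ \{bc,a\}\bracket{1}\cong\{a,bc\}\{1-n\},\qquad
   \{c,ab\}\bracket{1}\cong\{ab,c\}\{3-n\}. $$
Therefore,
\begin{eqnarray*}
 C_+ & \simeq & \Lambda\otimes\big(\{a,bc\}\xrightarrow{(1,b)}
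   \{ab,c\}\big)\{2-2n\},\\
 C_- & \simeq & \Lambda\otimes\big(\{ab,c\}\{2\}\xrightarrow{(b,1)}
   \{a,bc\}\big).
\end{eqnarray*}
The projections of these complexes are $Q_f$ and $I_f.$ $\square$

\vspace{0.1in}

Homotopy equivalences are preserved by tensor products and by identification
of variables. A product of Koszul factorizations is again Koszul, with the
lists of relations concatenated. Hence Corollary~\ref{koszul} implies

\begin{corollary}\label{glue} Let $C(D)$ be a product of crossing complexes
only, and choose a model at each crossing. Suppose that, for every resolution
of $D,$ the combined list of relations is regular in some order. Then $C(D)$
resolves the tensor product of the chosen complexes of modules.
\end{corollary}

We can now state the theorem of Khovanov and Rozansky.

\begin{theorem}\label{main} Any two diagrams $D,D'$ of an oriented tangle
have isomorphic complexes $C(D),$ $C(D')$ in $K_w.$
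\end{theorem}


\section{Invariance under Reidemeister moves}\label{sec-moves}

Polyak [Po, Theorem~1.2] showed that every oriented Reidemeister move can be
composed, inside the disc where it takes place, from moves of types I and II
and the braid move with three positive crossings. Taking mirror images, we may
use three negative crossings instead.

By Proposition~\ref{marks} we can place distinct internal marks where the
diagram meets the boundary of this disc. Then $C(D)$ is the complex of the
inner tangle tensored, over the variables of these marks, with the complex of
the rest. So it suffices to compare the two inner tangles over their boundary
ring $R'.$ In each case we check that they resolve homotopy equivalent
complexes of $R'$-modules, and apply Proposition~\ref{lift}.

\vspace{0.1in}

{\bf Type I move.} A curl passes through one crossing twice, first from $y$ to
an internal mark $t,$ then from $t$ to $x'.$ In the notation of
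Section~\ref{sec-tangle} this sets $x=y'=t,$ so that
$$ \ell=x'-y,\qquad a=0,\qquad f(z)=(n+1)z^n. $$
Use the $f$-model. Its relations are $x'-y$ and either $f(t)-f(y)$ or
$f[t,y].$ They are regular, since the second has an invertible leading
coefficient in $t.$ Hence the complex of the curl resolves $Q_f(t,y)$ or
$I_f(t,y),$ where $S=\Q$ and $x'$ acts as $y.$ By Lemma~\ref{split}, both are
homotopy equivalent over $\Q[y]$ to
$$ \Delta(t,y)\cong\Q[x',y]/(x'-y). $$
The arc $L^{x'}_y$ resolves the same module. This covers all four oriented
versions of the move.

\vspace{0.1in}

{\bf Type II moves.} Let one strand carry the marks $y,t,x$ and the other the
marks $y',t',x',$ in the order of their orientations. The two crossings have
opposite signs. The table lists the variables that take the places of
$(x,x',y,y')$ at each of them.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 move & first crossing & second crossing & $S$ & $F$\\ \hline
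 IIa & $(x,x',t,t')$ & $(t,t',y,y')$ & $\Q[e]$ & $g$\\ \hline
 IIb & $(x,t',t,y')$ & $(t,x',y,t')$ & $\Q[a]$ & $f$\\ \hline
\end{tabular}
\end{center}
The two linear relations $\ell$ are independent, and they say that
$$ x+x'=t+t'=y+y'\quad\mbox{(IIa)},\qquad
   x-y'=t-t'=y-x'\quad\mbox{(IIb)}. $$
In the first case the crossings share the parameter $e,$ and in the second
they share $a.$ In both cases the quotient by the linear relations is
$S[x,t,y],$ and $R'$ acts on it through the subring $S[x,y].$

Use the $F$-model at both crossings. One of the remaining relations lies in
$S[x,t]$ and has an invertible leading coefficient in $x.$ The other lies in
$S[t,y]$ and has an invertible leading coefficient in $y.$ So the relations
are regular. The shifts in the two $g$-models cancel, and the $f$-models have
none. Thus the complex of the tangle resolves
$$ Q_F(x,t)\otimes_{S[t]}I_F(t,y)\qquad\mbox{or}\qquad
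   I_F(x,t)\otimes_{S[t]}Q_F(t,y). $$
By Proposition~\ref{inverse}, both are homotopy equivalent to
$$ \Delta(x,y)=R'/(x-y,\ x'-y'). $$
The pair of arcs $L^x_y\otimes L^{x'}_{y'}$ resolves the same module. This
covers all four oriented versions of the move.

\vspace{0.1in}

{\bf Type III move.} Let $D$ and $D'$ be the braids
$\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2,$ oriented upward and
with all crossings negative. Put $x_1,x_2,x_3$ at the top and $y_1,y_2,y_3$ at
the bottom. Use the $g$-model, and drop the overall shift, which is the same
for $D$ and $D'.$ Each crossing then contributes the quotient map
$\overline R/(ab)\to\overline R/(a).$

List the crossings from bottom to top, and at each one put $a$ or $ab$ before
$\ell.$ Every relation is then monic in an outgoing variable that does not
occur in the earlier relations. So the relations are regular, and $C(D)$
resolves the total complex $X$ of a cube of rings $X_{ijk}$ and quotient maps.
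The indices refer to the crossings from top to bottom, with $1$ for a wide
edge and $0$ for a smoothing.

The corresponding complex for $D'$ is obtained from $X$ by the reflection
$x_1\leftrightarrow x_3,$ $y_1\leftrightarrow y_3.$ It is therefore enough to
reduce $X$ to a complex that is isomorphic to its reflection.

From top to bottom, the crossings of $D$ connect
$$ (t,s)\to(x_1,x_2),\qquad (s',y_3)\to(s,x_3),\qquad (y_1,y_2)\to(t,s'). $$
Let $\delta_k$ be the $k$-th elementary symmetric function of the $x_i$ minus
that of the $y_i.$ The linear relations eliminate $s,s'$ and impose
$\delta_1=0.$ Put
$$ \alpha=x_3-y_3,\qquad \beta=t-x_1-x_2+y_3. $$
The other relations of $X_{111}$ are
$$ r=(t-x_1)(t-x_2),\qquad \alpha\beta,\qquad r'=(t-y_1)(t-y_2). $$
Smoothing the three crossings replaces them by $t-x_1,$ $\alpha,$ $t-y_1,$
respectively. Modulo $\delta_1,$
$$ r-r'-\alpha\beta=\alpha(x_1+x_2-y_3)+x_1x_2-y_1y_2=\delta_2. $$
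Hence, with $O=R'/(\delta_1,\delta_2),$
$$ X_{111}=O[\beta]/(r,\ \alpha\beta),\qquad
   r=(\beta+x_1-y_3)(\beta+x_2-y_3). $$
The ring $O[\beta]/(r)$ is free over $O$ with basis $1,\beta.$ Its ideal
$(\alpha\beta)$ is spanned over $O$ by $\alpha\beta$ and $\alpha\beta^2,$ and
therefore by $\alpha\beta$ and
$$ \alpha(x_1-y_3)(x_2-y_3)=\prod_i(x_i-y_3)-\prod_i(y_i-y_3)=\delta_3. $$
Set $B=R'/(\delta_1,\delta_2,\delta_3)$ and $B_1=O/(\alpha).$ We have found
that
$$ X_{111}=B\cdot 1\oplus B_1\cdot\beta,\qquad
   X_{101}=X_{111}/(\alpha)=B_1\cdot 1\oplus B_1\cdot\beta. $$
At the other six vertices $t=x_1$ or $t=y_1,$ so $X_{ijk}$ is a quotient of
$R'.$ This quotient depends only on the sequence of positions of the wide
edges, by which we label it:
$$ X_{110}=B_{12},\quad X_{011}=B_{21},\quad X_{100}=X_{001}=B_1,\quad
   X_{010}=B_2,\quad X_{000}=B_\emptyset. $$

The component of the differential from $B_1\cdot\beta\subset X_{111}$ to
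$B_1\cdot\beta\subset X_{101}$ is the identity. So is the component from
$B_1\cdot 1\subset X_{101}$ to $X_{001}.$ Therefore $B_1\cdot\beta\subset
X_{111}$ and $B_1\cdot 1\subset X_{101},$ together with their images under the
differential, span a contractible subcomplex $Z$ that is a direct summand in
each degree. It follows that $X\simeq X/Z.$

In $X/Z$ the term $X_{101}$ disappears, and $X_{001}$ is identified with
$X_{100}.$ With the usual sign rule for a cube, $X/Z$ is
$$ B\xrightarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}
   B_{12}\oplus B_{21}
   \xrightarrow{\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)}
   B_1\oplus B_2
   \xrightarrow{\left(\begin{smallmatrix}1&-1\end{smallmatrix}\right)}
   B_\emptyset, $$
where each $1$ stands for a quotient map. The reflection fixes $B$ and
$B_\emptyset$ and exchanges the two summands of each middle term. Its only
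effect is to change the signs of the last two differentials, which gives an
isomorphic complex. Thus $C(D)\simeq C(D'),$ and Theorem~\ref{main} is proved.
$\square$

\vspace{0.1in}

\emph{Remark:} The potential entered this section only through the leading
coefficient of $f.$ The same argument works for any monic potential $p(x)$ of
degree $n+1$ over a commutative ring in which $n+1$ is invertible, with
$f(z)=(p(z)-p(z-a))/a.$ The internal grading is dropped if $p$ is not
homogeneous. In the triply-graded theory there is no such $f,$ and move IIb
does fail there [Ab]. See [BC] for a tangle invariant in that setting.


\section{Link homology}\label{sec-links}

For a link diagram, $R'=\Q$ and $w=0.$ Replace each term of $C(D)$ by its
cohomology, and let $H_n(D)$ be the cohomology of the resulting complex. This
finite-dimensional space has a cohomological degree $i,$ an internal degree
$j,$ and a parity. By Theorem~\ref{main}, it depends only on the link $L,$ up
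to isomorphism. The remaining two assertions of [KR1] about $H_n$ also follow
without graph calculus.

\begin{prop} If $L$ has $k$ components, then $H_n(L)$ is concentrated in
parity $k$ modulo $2,$ and
$$ \sum_{i,j}(-1)^iq^j\dim H_n^{i,j}(L)=P_n(L). $$
\end{prop}

\emph{Proof:} Let $D_+,D_-,D_0$ be diagrams as in (\ref{skein}), and let $W$
be the complex obtained by putting $C_1$ in place of the chosen crossing. The
definition of $C_\pm$ gives exact sequences, split in each degree,
\begin{gather*}
 0\lra W[-1]\{-n-1\}\lra C(D_+)\bracket{1}\lra C(D_0)\{1-n\}\lra 0,\\
 0\lra C(D_0)\{n-1\}\lra C(D_-)\bracket{1}\lra W[1]\{n-1\}\lra 0.
\end{gather*}
All maps in the associated long exact sequences preserve parity.

Let $E$ denote the graded Euler characteristic, with both parities counted.
Then
$$ E(D_+)=q^{1-n}E(D_0)-q^{-n-1}E(W),\qquad
   E(D_-)=q^{n-1}E(D_0)-q^{n-1}E(W). $$
Eliminating $E(W)$ gives (\ref{skein}). The unknot has homology
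$A\bracket{1},$ of graded dimension $[n].$ So $E=P_n.$

For the parity statement, use induction on the number of crossings. If
$D_\pm$ have $k$ components, then $D_0$ has $k\pm1$ components and fewer
crossings. Hence $H_n(D_0)$ vanishes in parity $k.$ By the long exact
sequences, the parts of $H_n(D_+)$ and $H_n(D_-)$ of parity $k+1$ are both
isomorphic, up to shifts, to the part of the homology of $W$ of parity $k.$
So the claim holds for $D_+$ if and only if it holds for $D_-.$ Crossing
changes turn any diagram into a diagram of the unlink. By Theorem~\ref{main},
its homology is $A^{\otimes k}\bracket{k},$ which has parity $k.$ $\square$


\section{References}

[Ab] M.~Abel, HOMFLY-PT homology for general link diagrams and braidlike
isotopy, {\it Algebr. Geom. Topol.} {\bf 17} (2017), 3021--3056.

[AR] M.~Abel and L.~Rozansky, Virtual crossings and a filtration of the triply
graded homology of a link diagram, arXiv:1410.5892.

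[BC] W.~Ballinger and L.~Conners, HOMFLY homology for oriented tangles,
arXiv:2611.09367.

[Be] H.~Becker, Khovanov-Rozansky homology via Cohen-Macaulay approximations
and Soergel bimodules, arXiv:1105.0702.

[E] D.~Eisenbud, Homological algebra on a complete intersection, with an
application to group representations, {\it Trans. Amer. Math. Soc.} {\bf 260}
(1980), 35--64.

[KR1] M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology,
{\it Fund. Math.} {\bf 199} (2008), 1--91, arXiv:math/0401268.

[KR2] M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology II,
{\it Geom. Topol.} {\bf 12} (2008), 1387--1425.

[KR3] M.~Khovanov and L.~Rozansky, Virtual crossings, convolutions and a
categorification of the SO(2N) Kauffman polynomial, arXiv:math/0701333.

[Kr] D.~Krasner, Equivariant sl(n)-link homology, arXiv:0804.3751.

[MSV] M.~Mackaay, M.~Sto\v si\'c and P.~Vaz, sl(N)-link homology ($N\ge4$)
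using foams and the Kapustin-Li formula, {\it Geom. Topol.} {\bf 13} (2009),
1075--1128.

[MOY] H.~Murakami, T.~Ohtsuki and S.~Yamada, HOMFLY polynomial via an
invariant of colored plane graphs, {\it Enseign. Math.} {\bf 44} (1998),
325--360.

[Po] M.~Polyak, Minimal generating sets of Reidemeister moves, {\it Quantum
Topol.} {\bf 1} (2010), 399--411, arXiv:0908.3127.

[QR] H.~Queffelec and D.~E.~V.~Rose, The $sl_n$ foam 2-category: a
combinatorial formulation of Khovanov-Rozansky homology via categorical skew
Howe duality, {\it Adv. Math.} {\bf 302} (2016), 1251--1339.

[Ra] J.~Rasmussen, Some differentials on Khovanov-Rozansky homology,
arXiv:math/0607544.

[RW] L.-H.~Robert and E.~Wagner, A closed formula for the evaluation of foams,
{\it Quantum Topol.} {\bf 11} (2020), 411--487.

[Ro] R.~Rouquier, Categorification of the braid groups, arXiv:math/0409593.

[We] B.~Webster, Khovanov-Rozansky homology via a canopolis formalism,
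{\it Algebr. Geom. Topol.} {\bf 7} (2007), 673--699, arXiv:math/0610650.

[Wu] H.~Wu, A colored sl(N) homology for links in $S^3,$ arXiv:0907.0695.

[Y] Y.~Yonezawa, Quantum $(sl_n,\wedge V_n)$ link invariant and matrix
factorizations, arXiv:0906.0220.

\end{document}
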